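\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\Qq}{\mathbb{Q}_q}

\title{A short proof of the characterization of\\
random variables with stationary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornean, Herbst, M{\o}ller, St{\o}ttrup and S{\o}rensen characterized the
random variables $X$ with stationary base-$q$ digits in three ways: by a
functional equation for the distribution function, by the characteristic
function, and by the Lebesgue decomposition. We derive all three theorems
from two elementary lemmas. The decomposition is obtained directly, by
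conditioning on whether $X$ is normal, purely periodic, or neither. No
ergodic theorem, Radon--Nikodym theorem or differentiation is needed.
\end{abstract}

\section{Introduction}

Fix an integer $q\ge2$. Given random digits $X_1,X_2,\ldots$ in
$\{0,\ldots,q-1\}$, put
\[
X:=(0.X_1X_2\ldots)_q:=\sum_{n=1}^\infty X_nq^{-n},
\qquad F(x):=\rmP(X\le x).
\]
The digits are \emph{stationary} if deleting the first one does not change
the law of the sequence. Cornean et al.\ \cite{CHMSS} determined which
cumulative distribution functions (CDFs) $F$ come from stationary digits.
The purpose of this note is to prove their characterization more simply.

\subsection{Background}

Harris \cite{Harris} showed that stationary digits give an absolutely
continuous $F$ only in the uniform case, and Blackwell \cite{Blackwell}
gave another proof. For stationary ergodic digits, Dym \cite{Dym} showed
that $F$ is uniform, singular continuous, or a step function with finitely
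many equal jumps. Theorems 1--3 of \cite{CHMSS} cover all stationary
sequences. They are applied to Markov chains and renewal processes in
\cite{CHMSS2}.

The proof in \cite{CHMSS} has a separate argument for each part. The
functional equation comes from two lemmas on numbers with two expansions
and a calculation with finite-dimensional distributions. The
Lebesgue--Radon--Nikodym theorem then splits $F$ into three components.
The density is identified by differentiating the equation and solving the
result in $L^1$, and the jumps are located by following a tree of
preimages. One could instead combine Dym's result with the ergodic
decomposition, at the price of two deeper theorems.

\subsection{Our results}

Theorems~\ref{t:eq}--\ref{t:dec} below are Theorems 1--3 of \cite{CHMSS}
at full strength. The only addition is part (V) of Theorem~\ref{t:dec},
which our proof gives at no extra cost.

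Three observations shorten the proof. First, the functional equation says
precisely that the law of $X$ is invariant under the
\emph{left-continuous} version of $x\mapsto qx\bmod 1$ on $[0,1]$. This
version keeps $0$ and $1$ apart, so the endpoints cause no trouble.
Second, an invariant measure remains invariant when restricted to a set
that is mapped into itself. This one fact handles the numbers with two
expansions, the jumps, and the invariance of the components. Third, the
components live on three explicit sets that do not depend on $F$, so no
decomposition theorem is required. Beyond basic integration theory, we
use only that a finite Borel measure on $\mathbb R/\mathbb Z$ is
determined by its Fourier coefficients \cite[Section I.7]{Katznelson}.

The ingredients are classical, and our contribution is their arrangement.
Lemma~\ref{l:inv} is a form of Poincar\'e recurrence. The proof that
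almost all numbers are normal is Weyl's \cite{Weyl}. Identifying an
invariant measure by averaging along orbits is the usual way to show that
distinct ergodic measures are singular, cf.\ \cite{Walters}. On the
circle, the Fourier criterion for invariance and its consequence for
Rajchman measures are well known; see e.g.\ \cite[Section 4]{Huang} and
\cite[Section 1.3]{Fishbein}. Our proof of Theorem~\ref{t:cf}(II) is a
condensed form of the one in \cite{CHMSS}.

Section~\ref{s:main} states the theorems and Section~\ref{s:proofs} proves
them.

\section{Main results}\label{s:main}

\subsection{Stationarity and the functional equation}

Let $\Qq$ be the set of numbers $m/q^n$ in $(0,1)$ with
$m,n\in\mathbb N$. These have two base-$q$ expansions, and every other
point of $[0,1]$ has one. By a CDF we always mean that of a probability
measure on $[0,1]$. We say that a CDF $F$ \emph{satisfies \eqref{e:fe}} if
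\begin{equation}\label{e:fe}
F(x)=F(0)+\sum_{j=0}^{q-1}\bigl[F((x+j)/q)-F(j/q)\bigr]
\end{equation}
for every $x\in\Qq$.

\begin{theorem}\label{t:eq}\leavevmode
\begin{enumerate}
\item[\rm(I)] The digits $\{X_n\}_{n\ge1}$ are stationary if and only if
$F$ satisfies \eqref{e:fe}.
\item[\rm(II)] Every CDF satisfying \eqref{e:fe} comes from a stationary
sequence of digits, whose law is unique. Such a CDF is continuous at each
point of $\Qq$, and \eqref{e:fe} holds for it at every $x\in[0,1]$.
\end{enumerate}
\end{theorem}

\subsection{Stationarity and the characteristic function}

For a CDF $F$, write $f(t):=\int\ee^{itx}\,\dd F(x)$. The measure $\dd F$
is \emph{Rajchman} if $f(t)\to0$ as $|t|\to\infty$. Let $H$ be the
indicator function of $[0,\infty)$.

\begin{theorem}\label{t:cf} Let $F$ be any CDF.
\begin{enumerate}
\item[\rm(I)] $F$ satisfies \eqref{e:fe} if and only if
$f(2\pi kq)=f(2\pi k)$ for every integer $k$.
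\item[\rm(II)] Suppose $F$ satisfies \eqref{e:fe}. Then $f(t)$ converges
as $t\to\infty$ if and only if $F(x)=(1-c)x+cH(x)$ on $[0,1]$ for some
$c\in[0,1]$, and the limit is then $c$. In particular, $\dd F$ is Rajchman
exactly when $F$ is uniform.
\end{enumerate}
\end{theorem}

\subsection{Stationarity and the decomposition of $F$}

Repeating each of the $n$ cyclic rotations of a word $t_1\ldots t_n$
indefinitely gives $n$ numbers, one of which is
$(0.\overline{t_1\ldots t_n})_q$. If they are distinct, they form a
\emph{cycle of order $n$}. A CDF is \emph{singular continuous} if its
measure has no atoms and is carried by a Lebesgue null set.

For integers $k,n\ge1$ and $x\in[0,1]$, put
\[
W_{k,n}(x):=\frac1{n^2}\sum_{j=1}^{n^2}\ee^{2\pi ikq^jx}.
\]
We use three Borel subsets of $[0,1]$:
\begin{align*}
A_1&:=\{x: W_{k,n}(x)\to0\text{ as }n\to\infty,
        \text{ for every }k\ge1\},\\
A_2&:=\text{the union of all cycles},\\
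A_3&:=[0,1]\setminus(A_1\cup A_2).
\end{align*}

\begin{theorem}\label{t:dec}
$F$ satisfies \eqref{e:fe} if and only if it is a convex combination
$\theta_1F_1+\theta_2F_2+\theta_3F_3$ of CDFs with mutually singular
measures, where:
\begin{enumerate}
\item[\rm(I)] $F_1(x)=x$ on $[0,1]$;
\item[\rm(II)] $F_2$ is a finite or countable convex combination of CDFs
$n^{-1}\sum_{j=1}^nH(x-s_j)$, with $\{s_1,\ldots,s_n\}$ a cycle of order
$n$;
\item[\rm(III)] $F_3$ is a singular continuous solution of \eqref{e:fe}.
\end{enumerate}
In that case:
\begin{enumerate}
\item[\rm(IV)] $F_1$ and $F_2$ satisfy \eqref{e:fe} as well;
\item[\rm(V)] one may take $\theta_i=\rmP(X\in A_i)$ and, when
$\theta_i>0$, $F_i(x)=\rmP(X\le x\mid X\in A_i)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Averages of a bounded sequence converge once they converge along the
squares. Hence $A_1$ is the set of numbers in $[0,1]$ that are normal in
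base $q$, by \cite[Chapter 1, Theorems 2.1 and 8.1]{KN}. So the weight of
the uniform component is the probability that $X$ is normal. The proofs
do not use this interpretation.
\end{remark}

\section{Proofs}\label{s:proofs}

All measures are finite, nonnegative and Borel. We write $\mu:=\dd F$,
$\lambda$ for Lebesgue measure on $[0,1]$, and
$\nu|_A:=\nu(\,\cdot\cap A)$. A measure $\nu$ is \emph{$S$-invariant} if
it equals its image $S_*\nu:=\nu\circ S^{-1}$. For $\nu$ on $[0,1]$ and
$k\in\mathbb Z$, put $\hat\nu(k):=\int\ee^{2\pi ikx}\,\dd\nu(x)$, so that
$\hat\mu(k)=f(2\pi k)$.

\subsection{Proof of Theorem~\ref{t:eq}}

\begin{lemma}\label{l:inv}
Let $S$ be a Borel map of a metric space into itself, and let $\nu$ be
$S$-invariant.
\begin{enumerate}
\item[\rm(I)] If $A$ is a Borel set with $S(A)\subseteq A$, then
$\nu(S^{-1}A\setminus A)=0$ and $\nu|_A$ is $S$-invariant.
\item[\rm(II)] Every atom of $\nu$ is a periodic point of $S$, and all
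points of its orbit have the same mass.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) The sets $A\subseteq S^{-1}A$ have the same measure, so their
difference is null. Hence
$\nu(S^{-1}B\cap A)=\nu(S^{-1}B\cap S^{-1}A)=\nu(B\cap A)$ for every Borel
set $B$.

(II) For an atom $x$, take $A=\{Sx,S^2x,\ldots\}$. Since $x\in S^{-1}A$,
part (I) forces $x\in A$, so $x$ is periodic. As
$\nu\{y\}\le\nu(S^{-1}\{Sy\})=\nu\{Sy\}$ for every $y$, the mass cannot
decrease along the periodic orbit, and so it is constant there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
Define $T\colon[0,1]\to[0,1]$ by
\[
T0:=0,\qquad Tx:=qx-j\quad\text{for }x\in(j/q,(j+1)/q],\quad
j=0,\ldots,q-1.
\]
For $x\in[0,1]$, the set $T^{-1}[0,x]$ is the disjoint union of $\{0\}$
and the intervals $(j/q,(x+j)/q]$. Thus the right-hand side of
\eqref{e:fe} is the CDF of $T_*\mu$. Two CDFs that agree on $\Qq$ agree
on $[0,1]$, being right continuous and equal to $1$ at $1$. Therefore
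\begin{equation}\label{e:inv}
F\text{ satisfies \eqref{e:fe}}
\iff\mu\text{ is $T$-invariant}
\iff\text{\eqref{e:fe} holds on }[0,1].
\end{equation}

Let $D(x)=(x_1,x_2,\ldots)$ be the expansion of $x$, chosen to be
non-terminating if $x>0$, and let $\sigma$ be the shift on
$\{0,\ldots,q-1\}^{\mathbb N}$. For $x>0$ we have
$qx-x_1=(0.x_2x_3\ldots)_q\in(0,1]$, so this number is $Tx$. Hence
\begin{equation}\label{e:conj}
D\circ T=\sigma\circ D,
\end{equation}
the case $x=0$ being trivial. The Borel map $D$ is undone by summing the
expansion. So $TX$ and $X$ have the same law if and only if $\sigma D(X)$
and $D(X)$ do. That is,
\begin{equation}\label{e:stat}
F\text{ satisfies \eqref{e:fe}}\iff D(X)\text{ is stationary}.
\end{equation}

Both expansions of a point $x\in\Qq$ are eventually constant but not
constant. They are therefore not periodic for $\sigma$, and by
\eqref{e:conj}, $x$ is not periodic for $T$. If $\{X_n\}_{n\ge1}$ is
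stationary, apply Lemma~\ref{l:inv}(II) to its law and $\sigma$. If $F$
satisfies \eqref{e:fe}, apply it to $\mu$ and $T$. Since $\Qq$ is
countable, in either case
\begin{equation}\label{e:as}
\rmP(X\in\Qq)=0,\quad\text{and hence}\quad
\{X_n\}_{n\ge1}=D(X)\text{ almost surely}.
\end{equation}
Together with \eqref{e:stat}, this proves (I).

For (II), let $X$ have the given CDF. Then $D(X)$ is a stationary sequence
of digits for it by \eqref{e:stat}. Uniqueness in law and continuity on
$\Qq$ follow from \eqref{e:as}, and the last assertion from \eqref{e:inv}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cf}}

\begin{lemma}\label{l:uniq}
A measure $\nu$ on $[0,1]$ is determined by $\nu\{0\}$ and the numbers
$\hat\nu(k)$, $k\ge0$.
\end{lemma}

\begin{proof}
Since $\hat\nu(-k)=\overline{\hat\nu(k)}$, these numbers determine the
image of $\nu$ on $\mathbb R/\mathbb Z$. That image determines
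$\nu|_{(0,1)}$ and $\nu\{0\}+\nu\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cf}]
We have $Tx\equiv qx\pmod 1$ and $T^{-1}\{0\}=\{0\}$. So every measure
$\nu$ on $[0,1]$ obeys
\begin{equation}\label{e:coef}
\widehat{T_*\nu}(k)=\hat\nu(kq),\qquad (T_*\nu)\{0\}=\nu\{0\}.
\end{equation}
Part (I) now follows from \eqref{e:inv} and Lemma~\ref{l:uniq}.

For (II), suppose $f(t)\to c$ as $t\to\infty$. By Fubini's theorem and
bounded convergence,
\[
c=\lim_{R\to\infty}\frac1R\int_0^Rf(t)\,\dd t
 =\mu\{0\}+\lim_{R\to\infty}\int_{(0,1]}\frac{\ee^{iRx}-1}{iRx}\,\dd\mu(x)
 =\mu\{0\}\in[0,1].
\]
For $k\ge1$, part (I) gives $\hat\mu(k)=f(2\pi kq^n)\to c$ as
$n\to\infty$. Hence $\mu=(1-c)\lambda+c\delta_0$ by Lemma~\ref{l:uniq},
where $\delta_0=\dd H$. Conversely, this measure has
$f(t)=c+(1-c)(\ee^{it}-1)/(it)$, which tends to $c$ as $|t|\to\infty$.
The Rajchman statement is the case $c=0$.
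\end{proof}

\subsection{Proof of Theorem~\ref{t:dec}}

By \eqref{e:inv} we may work with $T$-invariance in place of \eqref{e:fe}.
A periodic digit sequence is identically zero or non-terminating, so it
lies in the range of $D$. By \eqref{e:conj}, the cycles are therefore
exactly the periodic orbits of $T$. In particular, $T$ permutes each cycle
$\gamma$, and the uniform law $u_\gamma$ on $\gamma$ is invariant. The CDF
$F_1(x)=x$ satisfies \eqref{e:fe} by inspection. Since mixtures of
invariant measures are invariant, this proves (IV) and the `if' part.

Now let $\mu$ be invariant. We identify its restriction to each $A_i$.

\medskip\noindent\emph{The set $A_1$.}
The difference $W_{k,n}(Tx)-W_{k,n}(x)$ telescopes and has modulus at most
$2/n^2$, so $T(A_1)\subseteq A_1$. By Lemma~\ref{l:inv}(I),
$\nu:=\mu|_{A_1}$ is invariant. For $k\ge1$, \eqref{e:coef} and bounded
convergence give
\[
\hat\nu(k)=\frac1{n^2}\sum_{j=1}^{n^2}\hat\nu(kq^j)
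=\int_{A_1}W_{k,n}\,\dd\mu\longrightarrow0\qquad(n\to\infty).
\]
Also $0\notin A_1$, because $W_{k,n}(0)=1$. By Lemma~\ref{l:uniq},
\[
\mu|_{A_1}=\mu(A_1)\,\lambda.
\]
Taking $\mu=u_\gamma$ here shows that $A_1$ meets no cycle. So
$A_1,A_2,A_3$ partition $[0,1]$.

\medskip\noindent\emph{The set $A_2$.}
There are countably many cycles, and they are disjoint. By
Lemma~\ref{l:inv}(II), all atoms of $\mu$ lie in $A_2$, and
\[
\mu|_{A_2}=\sum_\gamma\mu(\gamma)\,u_\gamma.
\]

\medskip\noindent\emph{The set $A_3$.}
The measure $\mu|_{A_3}=\mu-\mu|_{A_1}-\mu|_{A_2}$ is invariant and has no
atoms. For each $k\ge1$, orthogonality of the exponentials gives
\[
\int_0^1\sum_{n\ge1}|W_{k,n}(x)|^2\,\dd x=\sum_{n\ge1}n^{-2}<\infty.
\]
Thus $W_{k,n}\to0$ $\lambda$-almost everywhere, so $\lambda(A_1)=1$ and
$\lambda(A_3)=0$.

\medskip
Put $\theta_i:=\mu(A_i)$, and let $F_i$ be the CDF of
$\mu|_{A_i}/\theta_i$ when $\theta_i>0$. These CDFs satisfy (I)--(III) and
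(V). Their measures are mutually singular because the $A_i$ are disjoint.

If $\theta_i=0$, we borrow $F_i$ from any invariant law that charges
$A_i$. For $i=1,2$, use $\lambda$ and $\delta_0$. For $i=3$, use the law
given by independent digits equal to $0$ or $1$ with probabilities $2/3$
and $1/3$. It is invariant by Theorem~\ref{t:eq} and has no atoms. It is
not $\lambda$, since it gives $[0,1/q]$ mass at least $2/3$. By the
decomposition just proved, it charges $A_3$. \qed

\end{document}
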